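\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times,hyperref}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\D}{\Delta}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ug}{\underline\gamma}
\newcommand{\og}{\overline\gamma}
\newcommand{\mA}{\mathcal A}
\newcommand{\mD}{\mathcal D}
\newcommand{\mE}{\mathcal E}
\newcommand{\mH}{\mathcal H}
\newcommand{\mL}{\mathcal L}
\newcommand{\mV}{\mathcal V}
\newcommand{\bA}{\mathbb A}
\newcommand{\bL}{\mathbb L}
\newcommand{\bP}{\mathbb P}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{defi}{Definition}

\title[]{Global Stability and Sharp Electroneutrality in Nonequilibrium Electroconvection}
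\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Nernst-Planck-Stokes system for two ionic species in a bounded three dimensional domain, with Dirichlet data of arbitrary size for the concentrations and the potential. The system is known to have a finite dimensional global attractor, and the time average of the squared $L^2$ norm of the charge density $\rho$ is known to be $O(\ep^{1/3})$, where $\sqrt\ep$ is the Debye length. Let $K$ be the constant coupling the ions to the fluid. When $(1+K)\ep$ is small, we prove that 1) the attractor is a single, exponentially attracting steady state and 2) electroneutrality holds pointwise at all large times, with $\rho=O(\ep)$ in the interior and $\|\rho\|_{L^2}^2=c_*\sqrt\ep+O(\ep)$ for an explicit $c_*$. For unequal diffusivities, the smallness of $K\ep$ cannot be removed from 1), as the dimension of the attractor can otherwise be arbitrarily large. For fixed $K$, the dimension is bounded uniformly in $\ep>0$, and the convergence and electroneutrality results extend to weak solutions of the three dimensional Nernst-Planck-Navier-Stokes system.
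\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\mathbb R^3$ be a bounded, connected, smooth domain, filled with a fluid that carries two ionic species of valences $z_1=1$ and $z_2=-1$. The concentrations $c_1,c_2$ obey the Nernst-Planck equations
\be\label{np}
\pa_tc_i+u\cdot\na c_i=D_i\div(\na c_i+z_ic_i\na\Phi),\quad i=1,2,
\ee
the potential $\Phi$ is determined from the charge density $\rho$ by
\be\label{pois}
-\ep\D\Phi=\rho=c_1-c_2,
\ee
and the velocity $u$ obeys
\be\label{fluid}
\pa_tu+\beta u\cdot\na u-\nu\D u+\na p=-K\rho\na\Phi,\quad\div u=0.
\ee
This is the Nernst-Planck-Stokes (NPS) system if $\beta=0$ and the Nernst-Planck-Navier-Stokes (NPNS) system if $\beta=1$. The diffusivities $D_i$, the viscosity $\nu$, the coupling constant $K$ and the rescaled permittivity $\ep$ are positive. Up to constant factors, $\sqrt\ep$ is the Debye length and $K\ep$ is the electroconvective P\'eclet number. See \cite{rubi} for the physical background. We impose
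\be\label{bc}
c_i=\gamma_i>0,\quad\Phi=W,\quad u=0\quad\text{on }\pa\Omega,
\ee
where $\gamma_i$ and $W$ are arbitrary smooth, time independent functions.

The data \eqref{bc} are of \textit{equilibrium} type if both electrochemical potentials $\mu_i=\log c_i+z_i\Phi$ are constant on $\pa\Omega$. A free energy then decreases in time, and regular solutions tend to a Boltzmann state \cite{ci,gg}. Abdo \cite{abdo} recently showed that the asymptotic rate of this convergence is independent of $\ep$. For equilibrium data, Constantin, Ignatova and Lee \cite{EN} proved interior electroneutrality:
\be\label{inten}
\lim_{\ep\to0}\lim_{t\to\infty}\sup_{x\in E}|\rho(t,x)|=0\quad\text{for every compact }E\subset\Omega.
\ee

For general data, the NPS system is globally regular \cite{cil}. Steady states and long time pointwise bounds on $c_i$ are obtained in \cite{ss}. Global stability is known for weak one dimensional currents \cite{ss} and for certain weak nonequilibrium flows \cite{lee2}. The limit $\ep\to0$ is justified in \cite{zz} on finite time intervals, for electroneutral boundary data and well prepared initial data. The work closest to ours is that of Lee \cite{lee}, who proved for arbitrary data \eqref{bc} that NPS has a global attractor $\mA$ of finite fractal dimension $d_f(\mA)$, and that
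\be\label{leeen}
\limsup_{T\to\infty}\frac1T\int_0^T\|\rho(t)\|_{L^2}^2\,dt\le C\ep^{1/3}.
\ee
The estimates behind that dimension bound blow up as $\ep\to0$. It is remarked in \cite{lee} that, for general data, neither a one point attractor nor \eqref{inten} is expected. We know of no later improvement of these two results for general data.

Our first main result, Theorem \ref{main}, is that the attractor is in fact one point when $\ep$ is small, however far the data are from equilibrium. There is $\delta>0$, depending on $\Omega,D_i,\nu$ and the data, such that
\be\label{cond}
(1+K)\ep\le\delta\quad\Longrightarrow\quad\mA=\{w^*\},
\ee
and all solutions converge to the steady state $w^*$ at an exponential rate independent of $\ep$ and $K$. This covers the limit $\ep\to0$ at fixed $K$ studied in \cite{lee}, as well as the limit at a fixed small P\'eclet number. We deduce that $\sup_{\ep>0}d_f(\mA)<\infty$ for fixed $K$ (Theorem \ref{unif}).

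One may ask whether the attractor is always a point. It is not, and the scaling in \eqref{cond} is the correct one. If $D_1\ne D_2$, then in any domain $d_f(\mA)$ exceeds any given number for suitable bounded data, once $\ep$ is small and $K\ep$ exceeds a constant (Theorem \ref{sharp}). Instability at large P\'eclet number was found earlier for a reduced, electroneutral model, with other boundary conditions, in \cite{szr}.

Our second main result, Theorem \ref{pen}, concerns the charge density. If $(1+K)\ep\le\delta$, then every solution satisfies, at all large times,
\[
|\rho(t,x)|\le C\big(e^{-k\operatorname{dist}(x,\pa\Omega)/\sqrt\ep}+\ep\big),\qquad\|\rho(t)\|_{L^2}^2=c_*\sqrt\ep+O(\ep),
\]
where $c_*$ is explicit and is positive unless $\gamma_1\equiv\gamma_2$. Thus \eqref{inten} holds out of equilibrium, with the optimal rate $\ep$, and the optimal exponent in \eqref{leeen} is $1/2$. In the time averaged sense, the exponent $1/2$ persists whenever $K\ep$ stays bounded, even if the attractor is nontrivial (Theorem \ref{aen}).

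To prove \eqref{cond}, we compare solutions with a steady state through the relative entropy used in \cite{ci,ss,lee}. Its evolution contains a term proportional to the steady currents, which cannot be absorbed when these are large. We control this term by an $H^{-1}$ estimate for a weighted sum of the concentrations. The motivation is the classical observation that an exactly neutral binary electrolyte obeys a closed advection-diffusion equation \cite{rubi}. We show that the error in this equation is small compared with the entropy dissipation. This requires bounds on the steady gradients $\na\mu_i^*$ that are uniform in $\ep$ up to the boundary.

The results of \cite{lee} do not cover three dimensional NPNS, for which global regularity is open. For fixed $K$, our argument uses only the energy inequality for $u$, so it also applies to weak solutions of NPNS. Three questions are left open: whether NPNS can be treated in the full range $(1+K)\ep\le\delta$, whether Theorem \ref{sharp} holds when $D_1=D_2$, and whether $d_f(\mA)$ stays bounded as $\ep\to0$ with $K\ep$ fixed and large.

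Section \ref{pre} contains notation and pointwise bounds. Section \ref{SS} constructs the steady state. Section \ref{GA} treats the attractor, and Section \ref{ENs} treats electroneutrality.

\section{Preliminaries}\label{pre}
Constants $C$ depend only on $\Omega$, $D_i$, $\nu$, a positive lower bound for $\gamma_i$, and an upper bound for the $C^5$ norms of $\gamma_i$ and $W$. We call such constants \textit{uniform}. In particular, they do not depend on $\ep$, $K$ or initial data. Additional dependence is shown by a subscript. We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm and $\|\cdot\|=\|\cdot\|_2$. Unlabelled integrals are over $\Omega$, and unlabelled sums are over $i=1,2$. We set
\[
\ell=\sqrt\ep,\quad\ug=\min_i\min_{\pa\Omega}\gamma_i,\quad\og=\max_i\max_{\pa\Omega}\gamma_i,\quad k=\sqrt{\ug},\quad D=\frac{2D_1D_2}{D_1+D_2},
\]
and let $\Phi_W$ be the harmonic extension of $W$.

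Let $H$ and $V$ be the closures in $L^2$ and $H^1$ of the divergence free test fields, $\bP$ the Leray projection, and $A$ the Stokes operator, with first eigenvalue $\lambda_1$ \cite{cf}. We put $\mH=L^2\times L^2\times H$, $\mV=H^1\times H^1\times V$ and $\bA=(-D_1\D_D,-D_2\D_D,\nu A)$, where $\D_D$ is the Dirichlet Laplacian.

Let $d(x)=\operatorname{dist}(x,\pa\Omega)$. Fix $d_0>0$ so that $d$ and the nearest point projection $\pi$ onto $\pa\Omega$ are smooth on the closure of $\Omega_0=\{x\in\Omega:d<d_0\}$. Fix a smooth cutoff $0\le\chi\le1$ with $\chi=1$ on $[0,d_0/3]$ and $\chi=0$ on $[d_0/2,\infty)$. We use Hardy's inequality $\|f/d\|\le C\|\na f\|$ on $H^1_0$, and the inequality \cite[Lemma A.2]{bbh}
\be\label{bbh}
\|\na f\|_\infty^2\le C\|f\|_\infty\|\D f\|_\infty\quad\text{for smooth $f$ vanishing on }\pa\Omega.
\ee

For positive concentrations, we define
\[
n=\sqrt{c_1c_2},\quad m=\log n=\frac{\mu_1+\mu_2}2,\quad\phi=\frac{\mu_1-\mu_2}2,\quad\theta=\phi-\Phi,\quad r_i=c_i-n,\quad G=\sum r_i\na\mu_i.
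\]
Then $c_i=ne^{z_i\theta}$, $\rho=2n\sinh\theta$, $|r_1|+|r_2|=|\rho|$, and
\be\label{flux}
\sum c_i\na\mu_i=\na(c_1+c_2)+\rho\na\Phi=2\na n+G.
\ee
In particular, $\rho\na\Phi$, $\sum c_i\na\mu_i$ and $G$ have the same Leray projection.

We recall the following facts about NPS. Initial data in $\mV$ with $c_i\ge0$ that satisfy \eqref{bc} generate a unique global strong solution $S(t)w_0$ \cite{cil}, which is bounded in $H^2$ for large $t$ \cite[Proposition 1]{lee}. The global attractor $\mA$ is compact in $\mV$, is bounded in $H^2$, satisfies $S(t)\mA=\mA$, and contains every invariant set that is bounded in $\mV$ \cite[Theorem 2]{lee}. Its fractal dimension is taken in $\mV$.

To treat NPS and NPNS together, we use the following class.

\begin{defi}
A bounded weak solution is a distributional solution $w=(c_1,c_2,u)$ of \eqref{np}-\eqref{bc}, weakly continuous from $[0,\infty)$ to $\mH$, such that for every $T>0$
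\[
0\le c_i\in L^\infty((0,T)\times\Omega)\cap L^2(0,T;H^1),\qquad u\in L^\infty(0,T;H)\cap L^2(0,T;V),
\]
and such that
\be\label{energy}
\frac12\frac d{dt}\|u\|^2+\nu\|\na u\|^2\le-K\int\rho\na\Phi\cdot u
\ee
holds after integration over $[t_0,t]$, for $t_0=0$ and almost every $t_0>0$, and all $t\ge t_0$.
\end{defi}

Inequalities derived from \eqref{energy} are understood in the same sense. If $\beta=0$, then \eqref{energy} is an equality, and every strong solution is a bounded weak solution after a shift in time. Since $\pa_tc_i\in L^2(0,T;H^{-1})$, we may test \eqref{np} with elements of $L^2(0,T;H_0^1)$ and use the chain rule in time.

\begin{rem}
Bounded weak solutions exist for all $u(0)\in H$ and $0\le c_i(0)\le M$, where $M\ge\og$. Indeed, replace $c_i$ by $\min(\max(c_i,0),M)$ in $\rho$ and in the fluxes $c_iu$ and $c_i\na\Phi$. Then $\na\Phi$ and the force are bounded, and the Galerkin method gives a solution satisfying \eqref{energy}. Testing with $\min(c_i,0)$ and $(c_i-M)_+$, as in the proof of Proposition \ref{exist} below, gives $0\le c_i\le M$.
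\end{rem}

We need a version of the Moser-Alikakos iteration \cite{ali}.

\begin{lemma}\label{moser}
Let $v_1,v_2\ge0$ be bounded functions in $C([t-1,t];L^2)\cap L^2(t-1,t;H^1_0)$, and let $y_p=\sum D_i^{-1}\int v_i^p$. Suppose that for some $\Lambda,b\ge0$ and all $p=2^j$, $j\ge2$,
\[
y_p'+\sum\|\na v_i^{p/2}\|^2\le\Lambda p^4(y_p+b^p).
\]
Then $\|v_i(t)\|_\infty\le C_\Lambda\big(b+\sup_{[t-1,t]}y_2^{1/2}\big)$.
\end{lemma}
\begin{proof}
Let $t_j=t-2^{1-j}$. Let $\eta$ increase linearly from $0$ to $1$ on $[t_{j-1},t_j]$ and equal $1$ afterwards, so that $\eta'\le p$. Then
\[
(\eta^3y_p)'+\eta^3\sum\|\na v_i^{p/2}\|^2\le C_\Lambda p^4(\eta^2y_p+b^p).
\]
Apply Nash's inequality $\|f\|^2\le\tau\|\na f\|^2+C\tau^{-3/2}\|f\|_1^2$ to $f=v_i^{p/2}$, with $\tau$ a small multiple of $\eta p^{-4}$. This gives $(\eta^3y_p)'\le C_\Lambda p^{10}(y_{p/2}^2+b^p)$. Hence $M_j=\max(b,\sup_{[t_j,t]}y_p^{1/p})$ satisfies $M_j\le(C_\Lambda2^{10j})^{2^{-j}}M_{j-1}$. The product of these factors converges, and we let $j\to\infty$.
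\end{proof}

For smooth solutions, the first part of the next lemma is due to \cite{ss}.

\begin{lemma}\label{strip}
For every bounded weak solution, $v_i=\operatorname{dist}(c_i,[\ug,\og])$ tends to $0$ in $L^\infty$ as $t\to\infty$. In particular, for all large times,
\be\label{box}
\ug/2\le c_i\le2\og.
\ee
Moreover, $\ug\le c_i\le\og$ on $\mA$.
\end{lemma}
\begin{proof}
For $p\ge2$, let $F(c)=\operatorname{dist}(c,[\ug,\og])^p$ and $F_1(c)=\int_{\ug}^c\xi F''(\xi)\,d\xi$. The function $F_1$ is nondecreasing on $[0,\infty)$ and vanishes on $[\ug,\og]$. Testing \eqref{np} with $F'(c_i)/D_i$ gives
\[
y_p'+\sum\int F''(c_i)|\na c_i|^2=-\sum z_i\int\na F_1(c_i)\cdot\na\Phi=-\frac1\ep\int(F_1(c_1)-F_1(c_2))(c_1-c_2)\le0.
\]
Thus $y_p'+2\sum\|\na v_i^{p/2}\|^2\le0$. For $p=2$, this gives $y_2(t)\le y_2(0)e^{-t/C}$, and Lemma \ref{moser} yields the first claim. Since $\mA$ is bounded and invariant, the same decay forces $y_2=0$ on $\mA$.
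\end{proof}

\section{Boundary Layers of Steady States}\label{SS}
In this section $\ep\le1$. On $\pa\Omega$, let $\gamma=\sqrt{\gamma_1\gamma_2}$ and $\zeta=\frac12\log(\gamma_1/\gamma_2)$. These are the boundary values of $n$ and $\theta$. The classical Gouy-Chapman profile
\[
\Theta(y,\xi)=4\operatorname{artanh}\Big(\tanh\big(\zeta(y)/4\big)\,e^{-\sqrt{2\gamma(y)}\,\xi}\Big),\qquad y\in\pa\Omega,\ \xi\ge0,
\]
satisfies
\be\label{GC}
\pa_\xi\Theta=-2\sqrt{2\gamma}\sinh(\Theta/2),\qquad\pa_\xi^2\Theta=2\gamma\sinh\Theta,\qquad\Theta(y,0)=\zeta(y).
\ee
Since $\sqrt{2\gamma}\ge\sqrt2\,k$, the function $\Theta$ and its derivatives up to order three are bounded by $C(1+\xi)^{-1}e^{-k\xi}$. We define
\[
\theta_b(x)=\chi(d(x))\,\Theta(\pi(x),d(x)/\ell),
\]
and for vector fields we write $\|v\|_*=\|v\|_\infty+\|d\,\na v\|_\infty$.

\begin{prop}\label{layer}
Let $v$ be smooth and divergence free, with $\|v\|_*\le1$. Let $(c_1,c_2,\Phi)$ be a smooth steady solution of \eqref{np}, \eqref{pois} with velocity $v$ and boundary values $\gamma_i,W$, such that $\ug\le c_i\le\og$. Then
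\be\label{layerb}
\|\na\mu_i\|_\infty\le C,\qquad|\theta-\theta_b|\le C(\ell e^{-kd/\ell}+\ep),\qquad\|\na(\Phi+\theta_b)\|_\infty\le C.
\ee
In particular,
\be\label{rhob}
|\theta|+|\rho|+|G|\le C(e^{-kd/\ell}+\ep).
\ee
If $\gamma_1\equiv\gamma_2$, then $|\theta|\le C\ep$.
\end{prop}

\begin{proof}
\textbf{Step 1. H\"older bounds.} We have
\be\label{mueq}
\div(c_i\na\mu_i)=D_i^{-1}\div(c_iv),
\ee
with $\ug\le c_i\le\og$ and $|c_iv|\le\og$. The global De Giorgi-Nash estimates \cite[Theorems 8.16 and 8.29]{gt} give $\|\mu_i\|_{C^\alpha(\bar\Omega)}\le C$ for a uniform $\alpha\in(0,1)$. Hence $\Phi=\mu_1-\log c_1$ is uniformly bounded. Since $|\D\Phi|\le C/\ep$, applying \eqref{bbh} to $\Phi-\Phi_W$ gives
\be\label{crude}
\|\na\Phi\|_\infty\le C/\ell.
\ee

\textbf{Step 2. Interior gradient bounds.} If $-\ep\D g+\sigma g=f$ in a ball $B_r(x)$ and $\sigma\ge2\ug$, then
\be\label{screen}
|g(x)|\le(2\ug)^{-1}\sup|f|+6e^{-k_1r/\ell}\sup|g|,\qquad k_1=\sqrt{2\ug/3}.
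\ee
This follows by comparing $\pm g$ with the supersolution
\[
x'\mapsto(2\ug)^{-1}\sup|f|+2\sup|g|\sum_{j=1}^3\cosh\Big(\sqrt{2\ug}\,(x_j'-x_j)/\ell\Big).
\]

Fix $x_0\in\Omega$, let $r=d(x_0)/4$, and take $x,y\in B_r(x_0)$. We write \eqref{pois} as
\be\label{PB}
-\ep\D\Phi=e^{\mu_1-\Phi}-e^{\mu_2+\Phi}.
\ee
By the mean value theorem, $g=\Phi(\cdot+y-x)-\Phi$ satisfies $-\ep\D g+\sigma g=f$ in $B_r(x)$, with $\sigma\ge2\ug$ and $|f|\le C|x-y|^\alpha$. So \eqref{crude} and \eqref{screen} give
\[
|\Phi(y)-\Phi(x)|\le C|x-y|^\alpha+C|x-y|\,\ell^{-1}e^{-k_1r/\ell}\le C(|x-y|/r)^\alpha.
\]
Thus $c_i=e^{\mu_i-z_i\Phi}$ and $c_iv$ have $C^\alpha$ seminorms at most $Cr^{-\alpha}$ on $B_r(x_0)$. The interior Schauder estimate \cite[Theorem 8.32]{gt} for \eqref{mueq}, rescaled to this ball, yields
\be\label{schauder}
|\na\mu_i(x_0)|\le C\big(1+r^{-1}\operatorname{osc}_{B_r(x_0)}\mu_i\big).
\ee
In particular, $|\na\mu_i|\le Cd^{\alpha-1}$. Differentiating \eqref{PB}, we find
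\[
-\ep\D\pa_j\Phi+(c_1+c_2)\pa_j\Phi=c_1\pa_j\mu_1-c_2\pa_j\mu_2.
\]
Another application of \eqref{crude} and \eqref{screen} gives
\be\label{logc}
|\na\Phi|+|\na\log c_i|\le C\big(d^{\alpha-1}+\ell^{-1}e^{-k_1d/(4\ell)}\big).
\ee

\textbf{Step 3. Lipschitz bound for $\mu_i$.} The right side of \eqref{logc} is integrable in $d$, uniformly in $\ep$, and this allows us to build a barrier. Let $\bar\mu_i$ be the harmonic extension of the boundary values of $\mu_i$, and let $L=\D+\na\log c_i\cdot\na$. By \eqref{mueq},
\[
L(\mu_i-\bar\mu_i)=\na\log c_i\cdot(v/D_i-\na\bar\mu_i).
\]
Hence $|L(\mu_i-\bar\mu_i)|\le B(d)$ and $|Ld|\le B(d)$ in $\Omega_0$, where $B(d)$ is a uniform multiple of the right side of \eqref{logc}. Define $g$ by
\[
g(0)=0,\qquad g'(\xi)=M\exp\Big(\int_\xi^{d_0}B\Big)-1,\qquad M=1+d_0^{-1}\|\mu_i-\bar\mu_i\|_\infty.
\]
Then $M-1\le g'\le C$ and $L(g(d))=g''+g'Ld\le-B(g'+1)+Bg'=-B$. Also, $g(d)\ge|\mu_i-\bar\mu_i|$ on $\pa\Omega_0$. The maximum principle gives $|\mu_i-\bar\mu_i|\le Cd$ in $\Omega_0$, and therefore in $\Omega$. The oscillation in \eqref{schauder} is thus at most $Cr$, and we conclude that $\|\na\mu_i\|_\infty\le C$.

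\textbf{Step 4. The profile.} By \eqref{mueq}, $\D\mu_i=(\na m+z_i\na\theta)\cdot(v/D_i-\na\mu_i)$. Since $\ep\D\theta=\ep\D\phi+\rho$, Step 3 gives
\[
-\ep\D\theta+\ep b\cdot\na\theta+2n\sinh\theta=\ep f
\]
with $|b|+|f|\le C$. Step 3 also gives $|n-\gamma\circ\pi|\le Cd$ in $\Omega_0$. Using this, \eqref{GC} and the decay of $\Theta$, we obtain
\[
|-\ep\D\theta_b+\ep b\cdot\na\theta_b+2n\sinh\theta_b|\le C\ell e^{-kd/\ell}.
\]
Let $E=\chi(d)e^{-kd/\ell}$. The difference $\vartheta=\theta-\theta_b$ vanishes on $\pa\Omega$ and satisfies
\be\label{rem}
|\mathcal M\vartheta|\le C(\ell E+\ep),\qquad\mathcal M=-\ep\D+\ep b\cdot\na+\sigma,
\ee
where $2k^2\le\sigma\le C$ by the mean value theorem. We have $\mathcal ME\ge k^2E-C\ell$ and $\mathcal M1\ge2k^2$. Choosing $M_1$ and then $M_2$ large, the maximum principle gives $|\vartheta|\le M_1\ell E+M_2\ep$. If $\gamma_1\equiv\gamma_2$, then $\theta_b=0$ and $|\mathcal M\theta|\le C\ep$, so $|\theta|\le C\ep$.

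Finally, $|\vartheta|\le C\ell$, and $|\na\vartheta|\le C/\ell$ by \eqref{crude}. So \eqref{rem} gives $|\D\vartheta|\le C/\ell$, and then \eqref{bbh} gives $|\na\vartheta|\le C$. Since $\Phi+\theta_b=\phi-\vartheta$, the proof is complete.
\end{proof}

\begin{prop}\label{exist}
Let $U=K\ep$ if $\beta=0$, and $U=K\ep^{1/8}$ if $\beta=1$. If $U$ is below a uniform constant, then \eqref{np}-\eqref{bc} has a smooth steady state $w^*=(c_1^*,c_2^*,u^*)$ such that $\ug\le c_i^*\le\og$, the conclusions of Proposition \ref{layer} hold, and $\|u^*\|_\infty\le CU$.
\end{prop}

\begin{proof}
\textbf{Step 1. A truncated problem.} Write $\langle c\rangle=\min(\max(c,\ug),\og)$ and $\hat v=v/\max(1,\|v\|_*)$. Given $(b_1,b_2,v)\in L^2\times L^2\times(V\cap C^1(\bar\Omega))$, solve the linear problems
\begin{gather*}
-\ep\D\Phi=\langle b_1\rangle-\langle b_2\rangle,\qquad D_i\D c_i=\div\big(\langle b_i\rangle(\hat v-z_iD_i\na\Phi)\big),\\
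\nu Au+\beta\bP(\hat v\cdot\na u)=\bP f,\qquad f=-K(\langle b_1\rangle-\langle b_2\rangle)\na\Phi,
\end{gather*}
with boundary conditions \eqref{bc}. Since $|\hat v|\le1$ and $\div\hat v=0$, the energy estimate followed by Stokes regularity in $L^2$ and $L^4$ gives
\be\label{oseen}
\|u\|_{W^{2,4}}\le C\|\bP f\|_4.
\ee
The map $(b_1,b_2,v)\mapsto(c_1,c_2,u)$ is continuous, and its range is bounded in $H^1\times H^1\times W^{2,4}$. By Schauder's theorem, it has a fixed point. At a fixed point, testing with $g=(c_i-\og)_+$ gives
\[
\|\na g\|^2=-\frac{z_i\og}\ep\int g\,(\langle c_1\rangle-\langle c_2\rangle)\le0.
\]
So $c_i\le\og$, and testing with $\min(c_i-\ug,0)$ gives $c_i\ge\ug$ in the same way. By elliptic regularity, the fixed point is smooth, and Proposition \ref{layer} applies with velocity $\hat u$. It remains to show $\|u\|_*\le CU$, since then $\hat u=u$ for small $U$.

\textbf{Step 2. The velocity.} By \eqref{flux}, $\bP f=-K\bP G$. If $\beta=1$, then \eqref{rhob} and \eqref{oseen} give $\|u\|_*\le CK\|G\|_4\le CK\ep^{1/8}$.

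If $\beta=0$, we use the following bounds on the Green's matrix $\mathcal G$ of the Stokes system (see \cite[Theorem 4.1]{gz}):
\[
|\mathcal G(x,y)|+d(x)|\na_x\mathcal G(x,y)|\le\mathcal K(x,y):=Cd(x)\min\big(|x-y|^{-2},\,d(y)|x-y|^{-3}\big).
\]
By \eqref{rhob}, it suffices to show that $\int\mathcal K(x,y)(e^{-kd(y)/\ell}+\ep)\,dy\le C\ep$. Since $\int\mathcal K\,dy\le C$, we need only consider the exponential term on $\Omega_0$. The ball $B=B_{d(x)/2}(x)$ contributes at most $Cd(x)^2e^{-kd(x)/(2\ell)}\le C\ep$. For $\xi<d_0$, the surface $\{d=\xi\}$ has area at most $Cr^2$ in any ball of radius $r$, so
\[
\int_{\{d=\xi\}\setminus B}|x-y|^{-3}\,dS(y)\le C/d(x).
\]
Hence $\Omega_0\setminus B$ contributes at most $C\int_0^\infty\xi e^{-k\xi/\ell}\,d\xi\le C\ep$.
\end{proof}

\section{Triviality and Dimension of Global Attractor}\label{GA}
We describe the long time dynamics in three theorems.

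\begin{thm}\label{main}
There are uniform constants $\delta,\omega>0$, and a constant $\ep_0>0$ depending also on $K$, with the following property. Assume that either
\be\label{H}
\beta=0\ \text{ and }\ (1+K)\ep\le\delta,\qquad\text{or}\qquad\beta=1\ \text{ and }\ \ep\le\ep_0.
\ee
Then every bounded weak solution converges to the steady state $w^*$ of Proposition \ref{exist}, and
\be\label{conv}
\limsup_{t\to\infty}e^{\omega t}\Big(\sum\|c_i(t)-c_i^*\|_\infty+\|u(t)-u^*\|\Big)<\infty.
\ee
In particular, $w^*$ is the only steady state. For $\beta=0$, we have $\mA=\{w^*\}$.
\end{thm}

\begin{thm}\label{unif}
For the NPS system, $d_f(\mA)\le C_K$ for all $\ep>0$.
\end{thm}

For the third theorem, translate $\Omega$ into $\{x_3>0\}$. For $0<\eta\le1$, put $Y=1+\eta x_3$ and
\be\label{exact}
c_1^\circ=Y+2\ep\eta^2Y^{-2},\qquad c_2^\circ=Y,\qquad\Phi^\circ=2\log Y,\qquad u^\circ=0.
\ee
Then \eqref{pois} holds, the fluxes $\na c_i^\circ+z_ic_i^\circ\na\Phi^\circ$ equal $3\eta e_3$ and $-\eta e_3$, and $\rho^\circ\na\Phi^\circ$ is a gradient. So \eqref{exact} is a steady state $w^\circ$ for every $K$. It is one of the exact solutions obtained from Planck's solution by B\"acklund transformations; see \cite{bbr}. For $\ep,\eta\le1$, its boundary values form a family on which uniform constants, including $\delta$, can be chosen once and for all.

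\begin{thm}\label{sharp}
Let $\beta=0$ and $D_1<D_2$. For every $N\ge1$ there are $\ep_N,P_N>0$, depending only on $N,\Omega,D_i,\nu$, with the following property. If $\ep\le\ep_N$ and $K\ep\ge P_N$, then $d_f(\mA)\ge N$ for the boundary values of \eqref{exact}, with a suitable $\eta\in(0,1]$ that depends on $K$ and $\ep$ only through $K\ep$.
\end{thm}

The case $D_1>D_2$ follows by exchanging the species and changing the sign of $\Phi$.

\subsection{Proof of Theorem \ref{main}.}
By choosing $\delta$ and $\ep_0$ small, we may assume that $\ep$ and $\|u^*\|_\infty$ are below any given uniform constant. By Lemma \ref{strip} and a shift in time, we may assume that \eqref{box} holds for $t\ge0$. A star denotes a quantity evaluated at $w^*$, and a tilde denotes a difference, as in $\tilde n=n-n^*$. We note that $\tilde c_i,\tilde\mu_i,\tilde n,\tilde\theta,\tilde\Phi\in H_0^1$ for almost every $t$, and we set
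\[
\mD=\sum\|\na\tilde\mu_i\|^2.
\]

\textbf{Step 1. The dissipation controls the charge.} We claim that
\be\label{coer}
\|\tilde\rho\|^2+\sum\|\tilde r_i\|^2\le C\ep\mD,\qquad\|\na\tilde\Phi\|^2+\sum\|\tilde c_i\|^2\le C\mD.
\ee
By \eqref{rhob}, $d|\theta^*|\le C\ell$, so Hardy's inequality gives $\|\theta^*\tilde m\|^2\le C\ep\mD$. By \eqref{box}, $|\tilde n|\le C|\tilde m|$. From $\tilde\rho=2n(\sinh\theta-\sinh\theta^*)+2\tilde n\sinh\theta^*$ we therefore get
\[
\tilde\rho\,\tilde\theta\ge\tfrac12\ug\,\tilde\theta^2-C|\theta^*\tilde m|^2.
\]
Testing $-\ep\D\tilde\Phi=\tilde\rho$ with $\tilde\theta=\tilde\phi-\tilde\Phi$ gives
\[
\int\tilde\rho\,\tilde\theta+\ep\|\na\tilde\Phi\|^2=\ep\int\na\tilde\Phi\cdot\na\tilde\phi\le\frac\ep2\|\na\tilde\Phi\|^2+C\ep\mD.
\]
Hence $\|\tilde\theta\|^2+\ep\|\na\tilde\Phi\|^2\le C\ep\mD$. Since $r_i=n(e^{z_i\theta}-1)$, we have $|\tilde r_i|\le C(|\tilde\theta|+|\theta^*\tilde m|)$. Now \eqref{coer} follows from $\tilde\rho=\tilde r_1-\tilde r_2$, $\tilde c_i=\tilde n+\tilde r_i$ and Poincar\'e's inequality for $\tilde m$.

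Next we show that for every vector field $f\in H^1$,
\be\label{Gest}
\Big|\int\tilde G\cdot f\Big|\le C\ep^{1/12}\big(1+\|f\|^{1/2}\big)\big(\mD+\|f\|_{H^1}^2\big).
\ee
We have $\tilde G=\sum(r_i\na\tilde\mu_i+\tilde r_i\na\mu_i^*)$. By \eqref{box}, \eqref{rhob} and \eqref{coer}, $\|\rho\|_6^6\le C\|\rho\|^2\le C\ell(1+\mD)$. Hence $\|r_i\|_6\le C\ep^{1/12}(1+\mD^{1/4})$, and
\[
\Big|\int\tilde G\cdot f\Big|\le C\ep^{1/12}(\mD^{1/2}+\mD^{3/4})\|f\|_3+C\ell\,\mD^{1/2}\|f\|.
\]
In the term containing $\mD^{3/4}$, we use $\|f\|_3\le C\|f\|^{1/2}\|f\|_{H^1}^{1/2}$. Young's inequality then gives \eqref{Gest}.

\textbf{Step 2. The relative entropy.} Let $\psi(\xi)=\xi\log\xi-\xi+1$ and
\[
\mE=\sum\int c_i^*\psi\Big(\frac{c_i}{c_i^*}\Big)+\frac\ep2\|\na\tilde\Phi\|^2+\frac1{2K}\|\tilde u\|^2.
\]
By \eqref{box}, the first term is comparable to $\sum\|\tilde c_i\|^2$.

We combine \eqref{energy} with \eqref{fluid} tested against $u^*$ and with the steady equation tested against $\tilde u$. The inertial terms contribute $\beta\int(\tilde u\cdot\na\tilde u)\cdot u^*$, which is at most $\frac\nu2\|\na\tilde u\|^2$ because $\|u^*\|_\infty$ is small. In view of \eqref{flux}, we obtain
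\be\label{vel}
\frac d{dt}\|\tilde u\|^2+\nu\|\na\tilde u\|^2\le-2K\sum\int(c_i\na\tilde\mu_i+\tilde c_i\na\mu_i^*)\cdot\tilde u=-2K\int\tilde G\cdot\tilde u.
\ee
The concentrations satisfy
\[
\pa_t\tilde c_i=\div\big(D_ic_i\na\tilde\mu_i+D_i\tilde c_i\na\mu_i^*-c_i\tilde u-\tilde c_iu^*\big).
\]
We test with $\tilde\mu_i=\log(c_i/c_i^*)+z_i\tilde\Phi$, sum in $i$, and add \eqref{vel} divided by $2K$. The terms $\int c_i\tilde u\cdot\na\tilde\mu_i$ cancel, leaving
\[
\frac{d\mE}{dt}+\sum D_i\int c_i|\na\tilde\mu_i|^2+\frac\nu{2K}\|\na\tilde u\|^2\le\sum\int\tilde c_i\big[(u^*-D_i\na\mu_i^*)\cdot\na\tilde\mu_i-\tilde u\cdot\na\mu_i^*\big].
\]
By \eqref{layerb}, there is a uniform $a>0$ such that
\be\label{ent}
\frac{d\mE}{dt}+4a\mD+\frac\nu{2K}\|\na\tilde u\|^2\le C\sum\|\tilde c_i\|^2+C\sum\int|\tilde c_i||\tilde u|.
\ee

\textbf{Step 3. An $H^{-1}$ estimate.} We now remove the first term on the right of \eqref{ent}. Let
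\[
s=\frac{D_2c_1+D_1c_2}{D_1+D_2},\qquad h=(-\D_D)^{-1}\tilde s.
\]
By \eqref{np} and \eqref{flux},
\be\label{salt}
\pa_ts+\div(su)=D\D n+\tfrac12D\div G.
\ee
Since $s-n$ is a convex combination of $r_1$ and $r_2$, \eqref{coer}, \eqref{box} and elliptic regularity give
\be\label{sn}
\|\tilde s-\tilde n\|^2+\sum\|\tilde s-\tilde c_i\|^2\le C\ep\mD,\qquad\|h\|_{H^2}^2\le C\|\tilde s\|^2\le C\mD,\qquad\|\na h\|_\infty\le C.
\ee
Subtracting the steady version of \eqref{salt} and testing with $2h$, we find
\[
\frac d{dt}\|\na h\|^2+2D\int\tilde n\tilde s=2\int(s\tilde u+\tilde su^*)\cdot\na h-D\int\tilde G\cdot\na h.
\]
By \eqref{sn}, and by \eqref{Gest} with $f=\na h$,
\be\label{hm1}
\frac d{dt}\|\na h\|^2+2D\|\tilde s\|^2\le C\int|\na h||\tilde u|+C\big(\ep^{1/12}+\|u^*\|_\infty\big)\mD.
\ee
The first term on the right of \eqref{ent} is at most $C_0\|\tilde s\|^2+C\ep\mD$, with $C_0$ uniform. We set
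\[
\mL=\mE+\frac{C_0}{2D}\|\na h\|^2.
\]
By \eqref{coer} and \eqref{sn}, $\mL\le C(\mD+K^{-1}\|\na\tilde u\|^2)$. So we can fix a uniform $\omega\in(0,\nu\lambda_1/4]$ with $2\omega\mL\le a\mD+\frac\nu{2K}\|\na\tilde u\|^2$. Combining \eqref{ent} and \eqref{hm1}, with $\ep$ and $\|u^*\|_\infty$ small, we arrive at
\be\label{lyap}
\frac{d\mL}{dt}+2\omega\mL+2a\mD\le\int q|\tilde u|,\qquad\|q\|_\infty\le C,\quad\|q\|^2\le C\mD,
\ee
where $q=C(|\tilde c_1|+|\tilde c_2|+|\na h|)$. It remains to control the velocity.

\textbf{Step 4. Decay for NPNS.} Let $\beta=1$. Since $\int q|\tilde u|\le C\sqrt{K\mL}\le\omega\mL+CK$, \eqref{lyap} shows that $\mL\le CK$ for large $t$, and so $\|\tilde u\|\le CK$. For such $t$, \eqref{vel} and \eqref{Gest} give
\[
\frac d{dt}\|\tilde u\|^2+\nu\|\na\tilde u\|^2\le C_K\ep^{1/12}\big(\mD+\|\na\tilde u\|^2\big).
\]
We also have $\int q|\tilde u|\le a\mD+C_1\|\na\tilde u\|^2$ with $C_1$ uniform. As $4\omega\le\nu\lambda_1$, the function $\mL_1=\mL+4C_1\nu^{-1}\|\tilde u\|^2$ satisfies
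\[
\frac{d\mL_1}{dt}+2\omega\mL_1+a\mD+C_1\|\na\tilde u\|^2\le C_K\ep^{1/12}\big(\mD+\|\na\tilde u\|^2\big).
\]
For $\ep_0$ small, the right side is absorbed, and $\|\tilde w(t)\|_\mH=O(e^{-\omega t})$.

\textbf{Step 5. The linear part of the force.} Let $\beta=0$. To reach $K$ of order $1/\ep$, we need a full factor of $\ep$ from the force. Write
\[
\rho\na\Phi-\rho^*\na\Phi^*=f+\tilde\rho\na\tilde\Phi,\qquad f=\tilde\rho\na\Phi^*+\rho^*\na\tilde\Phi.
\]
We claim that
\be\label{lin}
\Big|\int f\cdot v\Big|\le C\ep\,\mD^{1/2}\|Av\|\qquad\text{for }v\in\dom A.
\ee
For $g_1,g_2\in H^2$ and $v\in V$, integration by parts gives
\be\label{maxwell}
-\int(\D g_1\na g_2+\D g_2\na g_1)\cdot v=\int(\na g_1\otimes\na g_2+\na g_2\otimes\na g_1):\na v.
\ee
With $\Psi=\Phi^*+\theta_b$, it follows that
\be\label{three}
\int f\cdot v=\ep\int(\na\tilde\Phi\otimes\na\Psi+\na\Psi\otimes\na\tilde\Phi):\na v-\int\tilde\rho\,v\cdot\na\theta_b-\int\tilde\Phi\,v\cdot\na(\ep\D\theta_b).
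\ee
The first term obeys \eqref{lin} by \eqref{layerb} and \eqref{coer}. For the other two, we use that the normal component of $v$ vanishes to second order. Indeed, since $v=0$ on $\pa\Omega$ and $\div v=0$, both $v\cdot\na d$ and its gradient have zero trace. Hardy's inequalities of first and second order give
\[
\|Z\|_{L^2(\Omega_0)}\le C\|v\|_{H^2}\le C\|Av\|,\qquad Z=\frac{|v|}d+\frac{|v\cdot\na d|}{d^2}.
\]
Let $g$ be $\theta_b$ or $\ep\D\theta_b$. Then $g$ vanishes outside $\Omega_0$, and by the explicit form of $\theta_b$,
\[
|v\cdot\na g|\le C\big(|v|+\ell^{-1}|v\cdot\na d|\big)e^{-kd/\ell}\le CZ\,(d+d^2/\ell)\,e^{-kd/\ell}.
\]
Hence $\|v\cdot\na g\|\le C\ell\|Av\|$ and $\|d\,v\cdot\na g\|\le C\ep\|Av\|$. Since $\|\tilde\rho\|\le C\ell\,\mD^{1/2}$ and $\|\tilde\Phi/d\|\le C\mD^{1/2}$, the last two terms of \eqref{three} also obey \eqref{lin}.

\textbf{Step 6. Decay for NPS.} We split $\tilde u=u_L+u_Q$, where
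\[
\pa_tu_L+\nu Au_L=-K\bP f,\quad u_L(0)=\tilde u(0),\qquad\pa_tu_Q+\nu Au_Q=-K\bP(\tilde\rho\na\tilde\Phi),\quad u_Q(0)=0.
\]
Let $I(T)=\int_0^Te^{2\omega t}\mD\,dt$, which is finite. Testing the first equation with $A^{-1}u_L$ and using \eqref{lin} gives
\[
\frac d{dt}\|A^{-1/2}u_L\|^2+\nu\|u_L\|^2\le C(K\ep)^2\mD.
\]
Since $4\omega\le\nu\lambda_1$, it follows that
\be\label{uL}
\int_0^Te^{2\omega t}\|u_L\|^2\,dt\le C\|\tilde u(0)\|^2+C(K\ep)^2I(T).
\ee

We estimate $u_Q$ in $L^1$ by duality. The Stokes semigroup is analytic on the solenoidal fields in $L^6$ \cite{giga}, decays like $e^{-\lambda_1t}$ on $H$, and maps $H$ into $L^6$ for positive times. Together with $\|\na v\|_\infty\le C\|v\|_6^{1/4}\|v\|_{W^{2,6}}^{3/4}$, this gives
\[
\|\na e^{-\nu tA}\bP g\|_\infty\le C(1+t^{-3/4})e^{-\nu\lambda_1t}\|g\|_\infty.
\]
By \eqref{maxwell} and \eqref{coer}, $|\int\tilde\rho\na\tilde\Phi\cdot v|\le C\ep\mD\|\na v\|_\infty$ for $v\in V$. Pairing Duhamel's formula with $g\in L^\infty$, we obtain
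\[
\|u_Q(t)\|_1\le CK\ep\int_0^t\big(1+(t-\tau)^{-3/4}\big)e^{-\nu\lambda_1(t-\tau)}\mD(\tau)\,d\tau,
\]
and therefore
\be\label{uQ}
\int_0^Te^{2\omega t}\|u_Q\|_1\,dt\le CK\ep\,I(T).
\ee
The two bounds on $q$ in \eqref{lyap} give $\int q|\tilde u|\le a\mD+C\|u_L\|^2+C\|u_Q\|_1$. We multiply \eqref{lyap} by $e^{2\omega t}$, integrate, and use \eqref{uL} and \eqref{uQ}:
\[
e^{2\omega T}\mL(T)+aI(T)\le\mL(0)+C\|\tilde u(0)\|^2+CK\ep\,I(T).
\]
For $\delta$ small, we conclude that
\be\label{decay}
\mL(T)\le\big(\mL(0)+C\|\tilde u(0)\|^2\big)e^{-2\omega T}.
\ee
So again $\|\tilde w(t)\|_\mH=O(e^{-\omega t})$. By Lemma \ref{strip}, \eqref{decay} applies without a time shift to every orbit in $\mA$, and the prefactor is bounded on $\mA$. Since $S(T)\mA=\mA$ for all $T$, we get $\mA=\{w^*\}$.

\textbf{Step 7. Uniform convergence.} For either value of $\beta$,
\[
D_i^{-1}(\pa_t\tilde c_i+u\cdot\na\tilde c_i)=\div(\na\tilde c_i+z_i\tilde c_i\na\Phi)+f_i,\qquad f_i=z_i\div(c_i^*\na\tilde\Phi)-D_i^{-1}\tilde u\cdot\na c_i^*.
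\]
On $[t-1,t]$, we have $\|f_i\|\le b:=C_\ep\sup_{[t-1,t]}\|\tilde w\|_\mH$. Let $v_i=|\tilde c_i|$ and $p=2^j$, and test with $p\tilde c_i^{p-1}$. The transport term vanishes, and the drift term equals $-z_i(p-1)\ep^{-1}\int\rho\,v_i^p$. Thus
\[
y_p'+2\sum\|\na v_i^{p/2}\|^2\le C_\ep\,p\,y_p+p\sum\|b\,v_i^{p-1}\|.
\]
Since $b\,v_i^{p-1}\le v_i^p+b^p$, and $\|g\|_4^2\le C\|g\|^{1/2}\|\na g\|^{3/2}$ on $H_0^1$,
\[
p\|b\,v_i^{p-1}\|\le p\|v_i^{p/2}\|_4^2+Cp\,b^p\le\|\na v_i^{p/2}\|^2+Cp^4(y_p+b^p).
\]
Lemma \ref{moser} gives $\|\tilde c_i(t)\|_\infty\le C_\ep\sup_{[t-1,t]}\|\tilde w\|_\mH$, and \eqref{conv} follows.\qed

\subsection{Proof of Theorem \ref{unif}.}
By Theorem \ref{main}, we may assume $\ep\ge\delta/(1+K)$. In this proof, $C$ may depend on $K$.

We first bound $\mA$ in $\mV$. By Lemma \ref{strip}, $c_i$, $\D\Phi$ and $\na\Phi$ are bounded by $C$ on $\mA$. Along orbits in $\mA$ we then have $\frac d{dt}\|\na u\|^2+\nu\|Au\|^2\le C$, and invariance gives $\|\na u\|\le C$ on $\mA$. Let $g_i$ be $c_i$ minus the harmonic extension of $\gamma_i$. Using $\|\na g_i\|_4^2\le C\|g_i\|_\infty\|\D g_i\|$, we get
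\[
\|\pa_tg_i-D_i\D g_i\|\le C(1+\|\na g_i\|_4)\le C(1+\|\D g_i\|^{1/2}).
\]
Hence $\frac d{dt}\|\na g_i\|^2+D_i\|\D g_i\|^2\le C$, and $\|\na c_i\|\le C$ on $\mA$.

Now let $\tilde w=w-\bar w$ be the difference of two orbits in $\mA$. Then $\pa_t\tilde w+\bA\tilde w=F$, where
\[
F_i=-u\cdot\na\tilde c_i-\tilde u\cdot\na\bar c_i+z_iD_i\div(\tilde c_i\na\Phi+\bar c_i\na\tilde\Phi),\qquad F_u=-K\bP(\tilde\rho\na\Phi+\bar\rho\na\tilde\Phi).
\]
Integration by parts gives $|(F,\tilde w)_\mH|\le C\|\tilde w\|_\mH\|\tilde w\|_\mV$. The Sobolev and Agmon inequalities give $\|F\|_\mH\le C\|\tilde w\|_\mV^{1/2}\|\bA\tilde w\|_\mH^{1/2}$. Therefore
\[
\frac d{dt}\|\tilde w\|_\mH^2+\|\bA^{1/2}\tilde w\|_\mH^2\le C\|\tilde w\|_\mH^2,\qquad\frac d{dt}\|\bA^{1/2}\tilde w\|_\mH^2\le C\|\bA^{1/2}\tilde w\|_\mH^2.
\]
It follows that $\|\tilde w(1)\|_\mV\le L\|\tilde w(0)\|_\mH$, with $L$ independent of $\ep$.

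We finish with a standard covering argument. The ball of radius $L$ in $\mV$ is covered by finitely many, say $N_0$, balls of radius $1/4$ in $\mH$. Suppose $\mA$ is a union of $J$ sets of $\mH$-diameter at most $r$. Then $\mA=S(1)\mA$ is a union of $J$ sets of $\mV$-diameter at most $Lr$, and hence of $N_0J$ sets of $\mH$-diameter at most $r/2$. Iterating, we obtain $d_f(\mA)\le\log_2N_0$.\qed

\subsection{Proof of Theorem \ref{sharp}.}
We show that $w^\circ$ has at least $N$ unstable directions. Let $\kappa=(D_2-D_1)/(D_1+D_2)>0$.

\textbf{Step 1. The limiting eigenvalue problem.} For $R>0$ and $\operatorname{Re}\lambda\ge0$, define on the complexification of $\dom A$ the compact operator
\[
T_0(\lambda)v=R(\lambda+\nu A)^{-1}\bP\big(e_3\,m_0(\lambda,-\D_D)v_3\big),\qquad m_0(\lambda,\xi)=\frac{\kappa\xi}{\lambda+D\xi}.
\]
For real $\lambda\ge0$, the operator $J(\lambda)=(\lambda+\nu A)(I-T_0(\lambda))$ is self-adjoint on $H$, is bounded below, and has compact resolvent. Its eigenvalues are continuous in $\lambda$, and they are all positive when $\lambda\ge R\kappa/D$. The quadratic form of $J(0)$ is $\nu\|\na v\|^2-(R\kappa/D)\|v_3\|^2$.

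Choose $N$ divergence free test fields with disjoint supports and nonzero third components. Fix $R$ so large that this form is negative definite on their span. Then each of the lowest $N$ eigenvalues of $J(\lambda)$ vanishes somewhere in $(0,R\kappa/D)$. So there are finitely many points of this interval at which the dimensions of $\ker(I-T_0(\lambda))$ add up to at least $N$. By the analytic Fredholm theorem, we may surround these points by a circle $\Gamma$ in $\{\operatorname{Re}\lambda>0\}$ on which $I-T_0$ is invertible.

\textbf{Step 2. The linearization.} Choose $\eta$ so that $2K\ep\eta^2=R$. In this step $C$ may depend on $N$, and $\lambda$ lies on or inside $\Gamma$. Write perturbations of $(c_i^\circ,\Phi^\circ,u^\circ)$ as $(\eta b_i,\eta\varphi,v)$, so that $\varphi=(-\ep\D_D)^{-1}(b_1-b_2)$. The linearization $\bL$ of NPS at $w^\circ$ has domain $\dom\bA$, and
\[
(\lambda-\bL)(b,v)=\big(P(\lambda)b+Bv,\ (\lambda+\nu A)v-Qb\big),
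\]
where
\begin{gather*}
(P(\lambda)b)_i=\lambda b_i-D_i\div(\na b_i+z_ic_i^\circ\na\varphi+z_ib_i\na\Phi^\circ),\\
Bv=\big((1-4\ep\eta^2Y^{-3})v_3,\ v_3\big),\qquad Qb=R\,\bP(Y^{-1}\D\varphi\,e_3-\eta Y^{-2}\na\varphi).
\end{gather*}
Let $P_0,B_0,Q_0$ be given by these formulas with $\eta=0$ and the same $R,\ep$. In terms of the norm $\|b\|_\ep=\|\D b_1\|+\|\D b_2\|+\|\D\varphi\|$, we have
\be\label{pert}
\|(P-P_0)b\|+\|(Q-Q_0)b\|\le C\eta\|b\|_\ep,\qquad\|(B-B_0)v\|\le C\eta\|v\|.
\ee
On an eigenspace of $-\D_D$ with eigenvalue $\xi$, the solution of $P_0(\lambda)b=f$ is
\[
\varphi=\frac1{\ep\xi+\Sigma}\sum\frac{z_if_i}{\lambda+D_i\xi},\qquad b_i=\frac{f_i-z_iD_i\xi\varphi}{\lambda+D_i\xi},\qquad\Sigma=\sum\frac{D_i\xi}{\lambda+D_i\xi}.
\]
Since $\operatorname{Re}\Sigma\ge1/C$, we get $\|P_0^{-1}f\|_\ep\le C\|f\|$, with $C$ independent of $\ep$. By \eqref{pert} and a Neumann series, $P(\lambda)$ is invertible for small $\eta$, and $\|(P^{-1}-P_0^{-1})f\|_\ep\le C\eta\|f\|$.

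For $f_1=f_2=-v_3$, the formulas above give $\D\varphi=m_\ep(\lambda,-\D_D)v_3$, where
\[
m_\ep=m_0\,\frac\Sigma{\ep\xi+\Sigma},\qquad|m_\ep-m_0|\le C\min(1,\ep\xi)\le C\sqrt{\ep\xi}.
\]
Consequently, $T(\lambda)=-(\lambda+\nu A)^{-1}QP(\lambda)^{-1}B$ is an analytic family of compact operators on $\dom A$, and
\[
\|A(T(\lambda)-T_0(\lambda))v\|\le C(\eta+\sqrt\ep)\|\na v\|.
\]
So there are $\eta_N,\ep_N\in(0,1]$ such that $\|(I-T_0)^{-1}(T-T_0)\|<1$ on $\Gamma$ whenever $\eta\le\eta_N$ and $\ep\le\ep_N$. We set $P_N=R/(2\eta_N^2)$, so that $K\ep\ge P_N$ is equivalent to $\eta\le\eta_N$.

By the operator Rouch\'e theorem \cite{gs}, $I-T$ and $I-T_0$ then have the same number of characteristic values inside $\Gamma$, counted with algebraic multiplicity. By Step 1, this number is at least $N$. In the factorization
\[
\lambda-\bL=\begin{pmatrix}P&0\\-Q&\lambda+\nu A\end{pmatrix}\begin{pmatrix}I&0\\0&I-T\end{pmatrix}\begin{pmatrix}I&P^{-1}B\\0&I\end{pmatrix},
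\]
the outer factors are analytic and invertible, so they do not change multiplicities. Thus $\bL$ has at least $N$ eigenvalues with positive real part, counted with algebraic multiplicity.

\textbf{Step 3. The unstable manifold.} The rescaled perturbation $z=(b,v)$ of $w^\circ$ solves $\pa_tz=\bL z+\mathcal N(z)$. Here $\mathcal N$ is a bounded quadratic map from $X=\dom\bA^{7/8}\subset\mV\cap L^\infty$ to $\mH$. As a first order perturbation of $-\bA$, the operator $\bL$ generates an analytic semigroup and has compact resolvent. Let $\Pi$ be the spectral projection for the eigenvalues with positive real part, and let $\alpha>0$ be smaller than these real parts.

We use the Lyapunov-Perron construction \cite[Chapter 5]{henry}. For small real $z_0$ in the range of $\Pi$, the equation
\[
z(t)=e^{t\bL}z_0-\int_t^0e^{(t-\tau)\bL}\Pi\mathcal N(z)\,d\tau+\int_{-\infty}^te^{(t-\tau)\bL}(I-\Pi)\mathcal N(z)\,d\tau,\qquad t\le0,
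\]
has a small solution, by contraction in the norm $\sup_{t\le0}e^{-\alpha t}\|z(t)\|_X$. This gives a solution of NPS on $(-\infty,0]$ with $\Pi z(0)=z_0$. Its concentrations are positive, because $c_i^\circ\ge1$ and $X\subset L^\infty$. Continued forward in time, it is a complete orbit that is bounded in $\mV$, so it lies in $\mA$. Hence an affine Lipschitz image of $\mA$ contains a ball of dimension at least $N$, and $d_f(\mA)\ge N$.\qed

\section{Pointwise and Space-time Averaged Electroneutrality}\label{ENs}
We now turn to the charge density. Let $\rho_b=2(\gamma\circ\pi)\sinh\theta_b$ in $\Omega_0$ and $\rho_b=0$ elsewhere, and let
\[
c_*=\frac{\sqrt2}3\int_{\pa\Omega}\Big[\big(\sqrt{\gamma_1}+\sqrt{\gamma_2}\big)^3-8(\gamma_1\gamma_2)^{3/4}\Big]\,dS.
\]
By the arithmetic-geometric mean inequality, $c_*>0$ unless $\gamma_1\equiv\gamma_2$.

\begin{thm}\label{pen}
Assume \eqref{H}. For every bounded weak solution there is a time $T$ such that, for all $t\ge T$,
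\be\label{pen1}
|\rho(t)-\rho_b|\le C\big(\sqrt\ep\,e^{-kd/\sqrt\ep}+\ep\big),\qquad|\rho(t)|\le C\big(e^{-kd/\sqrt\ep}+\ep\big)\qquad\text{in }\Omega,
\ee
and
\be\label{pen2}
\big|\,\|\rho(t)\|^2-c_*\sqrt\ep\,\big|\le C\ep.
\ee
If $\gamma_1\equiv\gamma_2$, then $\|\rho(t)\|_\infty\le C\ep$ for $t\ge T$.
\end{thm}

The interior rate $\ep$ cannot be improved, since the steady state \eqref{exact} has $\rho^\circ=2\ep\eta^2Y^{-2}$.

\begin{proof}
By Theorem \ref{main}, $\|\rho(t)-\rho^*\|_\infty\le\ep$ for large $t$. We have $\rho^*=2n^*\sinh\theta^*$, and $|n^*-\gamma\circ\pi|\le Cd$ in $\Omega_0$. Since $d|\theta_b|\le C\ell e^{-kd/\ell}$, Proposition \ref{layer} gives \eqref{pen1} and the last assertion.

Integrating $|\rho-\rho_b|(|\rho|+|\rho_b|)$ and using \eqref{pen1}, we get $\|\rho\|^2=\|\rho_b\|^2+O(\ep)$. The volume element in $\Omega_0$ is $(1+O(d))$ times the product of $dS$ and the normal line element, so
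\[
\|\rho_b\|^2=\ell\int_{\pa\Omega}\int_0^\infty4\gamma^2\sinh^2\Theta\,d\xi\,dS+O(\ep).
\]
By the first identity in \eqref{GC}, the inner integral equals
\[
\frac{8\gamma^2}{\sqrt{2\gamma}}\int_0^{|\zeta|}\sinh\frac\tau2\,\cosh^2\frac\tau2\,d\tau=\frac{8\sqrt2}3\gamma^{3/2}\Big(\cosh^3\frac\zeta2-1\Big).
\]
Since $2\sqrt\gamma\cosh(\zeta/2)=\sqrt{\gamma_1}+\sqrt{\gamma_2}$, we obtain \eqref{pen2}.
\end{proof}

Our last theorem places no restriction on $K$. In particular, it applies in the unstable regime of Theorem \ref{sharp}.

\begin{thm}\label{aen}
Let $\beta\in\{0,1\}$, $K>0$ and $\ep\le1$. Every bounded weak solution satisfies
\[
\limsup_{T\to\infty}\frac1T\int_0^T\|\rho(t)\|^2\,dt\le C\sqrt\ep\,\big(1+\sqrt{K\ep}\big).
\]
\end{thm}

\begin{proof}
By Lemma \ref{strip}, we may assume \eqref{box}. We first bound the mean dissipation. As in the background method of Hopf and of Doering and Constantin \cite{dc}, we use extensions of the data that are supported near the boundary. For $0<\tau\le1$, let
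\[
\bar\mu_i=\chi(d/\tau)\,(\log\gamma_i+z_iW)\circ\pi,\qquad\Gamma_i=e^{\bar\mu_i-z_i\Phi_W}.
\]
Then $\|\na\bar\mu_i\|^2\le C/\tau$ and $\|d\,\na\bar\mu_i\|^2\le C\tau$. Set
\[
\mathcal F=\sum\int\Gamma_i\psi\Big(\frac{c_i}{\Gamma_i}\Big)+\frac\ep2\|\na(\Phi-\Phi_W)\|^2+\frac1{2K}\|u\|^2\ge0.
\]
We test \eqref{np} with $\mu_i-\bar\mu_i=\log(c_i/\Gamma_i)+z_i(\Phi-\Phi_W)$ and add \eqref{energy} divided by $K$. By \eqref{flux},
\[
\frac{d\mathcal F}{dt}+\sum D_i\int c_i|\na\mu_i|^2+\frac\nu K\|\na u\|^2\le\sum\int c_i(D_i\na\mu_i-u)\cdot\na\bar\mu_i.
\]
By Hardy's inequality, the right side is at most $C\tau^{-1/2}\sum\|\na\mu_i\|+C\tau^{1/2}\|\na u\|$. Young's inequality and the choice $\tau=(1+K)^{-1/2}$ give
\be\label{mean}
\limsup_{T\to\infty}\frac1T\int_0^T\sum\|\na\mu_i\|^2\,dt\le C(\tau^{-1}+K\tau)\le C\sqrt{1+K}.
\ee

Next let $\bar\theta=\chi(d/\ell)\,\zeta\circ\pi$, so that $\|\bar\theta\|^2+\ep\|\na\bar\theta\|^2\le C\ell$. Testing \eqref{pois} with $\theta-\bar\theta=\phi-\bar\theta-\Phi\in H_0^1$ gives
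\[
\int\rho(\theta-\bar\theta)=\ep\int\na\Phi\cdot\na(\phi-\bar\theta)-\ep\|\na\Phi\|^2\le\frac\ep4\|\na(\phi-\bar\theta)\|^2.
\]
By \eqref{box}, $\rho\theta\ge\rho^2/C$. Therefore $\|\rho\|^2\le C\ell+C\ep\sum\|\na\mu_i\|^2$, and the theorem follows from \eqref{mean}.
\end{proof}

\end{document}
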